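\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\title[The quartic first moment: a short proof]{A short proof of the secondary term in the first moment of primitive quartic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M41, 11L05, 11R59}
\keywords{Central values, quartic $L$-functions, Gauss sums, function fields, double Dirichlet series}

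\begin{document}

\begin{abstract}
Fix a prime power $q\equiv3\pmod4$. A theorem of Hong evaluates the sum
of $L_q(1/2,\chi)$ over the quartic characters of $\F_q[T]$ of genus $g$
with $\chi$ and $\chi^2$ primitive as
$C_qq^{2g/3}+(\alpha_rg+\beta_r)q^{g/2}+O(q^{(16/33+\eps)g})$, where
$r\equiv g/3+1\pmod 4$. We give a short proof of this formula, with its
explicit constants and with the smaller error $O(q^{(7/15+\eps)g})$.
The family is detected by a sieve whose form is preserved by the
functional equation of the quartic Gauss sum series. The required
continuation then follows from two Euler product estimates and a
geometric mean.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
This paper concerns the mean of $L_q(1/2,\chi)$ over primitive quartic
Dirichlet characters of $\F_q[T]$ whose squares are also primitive. The
prime power $q\equiv3\pmod4$ is fixed and the genus grows.

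For quadratic characters of $\F_q[T]$, a secondary term in the first
moment was found by Florea~\cite{Florea}. For cubic characters the main
term is due to David, Florea and Lal\'in~\cite{DFL22}, and the secondary
term in the non-Kummer case to Hong~\cite{HongC}. Characters of order at
least three lead to the generating series of Gauss sums studied by
Hoffstein~\cite{Hoffstein} and Patterson~\cite{Pat07}.

The quartic family was treated by Hong~\cite{Hong}. In terms of the size
$X=q^{2g/3}$ of the family, that paper finds a secondary term of order
$X^{3/4}\log X$ and an error $O(X^{8/11+\eps})$. Hong~\cite{HongQ} later
proved an analogue over $\mathbb Q$, with error $O(X^{7/10+\eps})$, under
the generalized Riemann hypothesis. For Hecke characters of higher
order, see Diaconu, Ion, Pa\c{s}ol and Popa~\cite{DIPP}.

\subsection{Main results}
Let $P$ denote a monic prime of $\F_q[T]$ and put $p=q^{\deg P}$. For
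$\zeta^4=1$ define
\begin{align}
 c_q&=\prod_{\deg P\text{ odd}}(1-p^{-2})
      \prod_{\deg P\text{ even}}(1+2p^{-1})(1-p^{-1})^2,\notag\\
 E_\zeta&=\prod_{\deg P\text{ even}}
 \left(1-\frac{2(2+\zeta^{\deg P}p^{-1/2})}
 {(p+2)(p+\zeta^{\deg P}p^{1/2}+1)}\right),\label{eq:E}
\end{align}
and
\[
 \lambda_1=-(q^{1/2}+4+q^{-1/2}),\qquad
 \lambda_{-1}=q^{1/2}+q^{-1/2},\qquad
 \lambda_{\pm i}=2\pm i(q^{1/2}-q^{-1/2}).
\]

\begin{theorem}\label{main}
Fix a prime power $q\equiv3\pmod4$ and $\eps>0$. Let
$g\in3\mathbb Z_{\ge0}$ and $r\equiv g/3+1\pmod4$. Then
\[
 \sum_{\substack{\chi\ \mathrm{primitive\ quartic}\\
 \chi^2\ \mathrm{primitive}\\ \operatorname{genus}(\chi)=g}}
 L_q\!\left(\tfrac12,\chi\right)
 =C_qq^{2g/3}+(\alpha_rg+\beta_r)q^{g/2}
 +O_{q,\eps}\bigl(q^{(7/15+\eps)g}\bigr),
\]
where
\begin{gather*}
 C_q=\frac{q^2c_q}{1-q^{-1}}\prod_{\deg P\ \mathrm{even}}
 \left(1-\frac2{p^2(p+2)}\right)>0,\\
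 \alpha_r=\frac{q^{3/2}}3\sum_{\zeta^4=1}A_\zeta\zeta^{-r}<0,\qquad
 \beta_r=q^{3/2}\sum_{\zeta^4=1}(2A_\zeta+B_\zeta)\zeta^{-r}.
\end{gather*}
Here $A_\zeta=c_q\lambda_\zeta E_\zeta/16$. The constant $B_\zeta$ is
given by \eqref{eq:B} in terms of derivatives of the convergent Euler
product \eqref{eq:K1} and the convergent series \eqref{eq:K2}.
\end{theorem}

Since $7/15<16/33$, this contains \cite[Theorem~1.1]{Hong}. The error
is $O(X^{7/10+\eps})$, as in the conditional result of~\cite{HongQ}.

\subsection{Main contributions and method of proof}
After Poisson summation the moment becomes a sum of Gauss sums $G(k,F)$
with $k\in\F_q[T]$ and $F\in\F_{q^2}[T]$. The modulus $F$ must be prime
to $k$ and must have no prime factor from $\F_q[T]$. In
\cite{Hong,HongQ} coprimality is removed by Hecke relations, which
depend on the valuations of the numerator and introduce further Gauss
sums and residue symbols. Much of the work there consists in following
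these factors. We avoid them by two observations.

First, the indicator of $\pi\mid F$ can be expressed through the single
operation $k\mapsto k\pi^4$. This operation introduces no character and
does not change $\deg k$ modulo four. A sieve built from these
indicators therefore keeps its form under the functional equation of the
Gauss sum series (Lemma~\ref{lem:FE}). Second, the Fourier transform of
$k\mapsto G(k,F)$ is multiplicative over the primes of $\F_q[T]$, with
no twisting factor (Lemma~\ref{lem:T}). Poisson summation thus turns the
sum over all moduli $F$ into an Euler product.

We record the degree of the sieving variable by a third variable. Two
Euler products show that the resulting power series, with its poles
removed, converges in two polydiscs. The functional equation maps one of
them to a third polydisc, and a geometric mean of the three coefficient
bounds gives the continuation.

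Several ideas come from earlier work. Sieving a complete multiple
Dirichlet series is the method of \cite{DGH,Diaconu}, and the duality
between series of $L$-functions and of Gauss sums appears in~\cite{FHL}.
The two secondary polar curves, the sums \eqref{eq:Tdef}, and the
computation of $B_\zeta$ from two restrictions are from~\cite{Hong}. The
cancellation over divisors from $\F_q[T]$ in Lemma~\ref{lem:first} is
used in \cite{Hong,HongC,HongQ}. The closest argument is that
of~\cite{HongQ}, which also combines two bounds with the functional
equation and holds the local denominators fixed while interpolating.

No result of \cite{Hong,HongC,HongQ} is assumed. Apart from standard
facts on residue symbols and Gauss sums, we use only Weil's Riemann
hypothesis and Theorem~\ref{thm:HP}, due to Hoffstein and Patterson.

\subsection{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:gauss} collect the facts on
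characters, Gauss sums and their generating series. The sieve is set up
in Section~\ref{sec:sieve}, and the continuation is proved in
Section~\ref{sec:cont}. Section~\ref{sec:res} evaluates the residues, and
Section~\ref{sec:proof} deduces Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Primitive quartic characters and \texorpdfstring{$L$}{L}-functions}
Put $Q=q^2$, choose $\theta\in\F_Q$ with $\theta^2=-1$, and let $\sigma$
be the conjugation of $\F_Q[T]$ over $\F_q[T]$. Elements of $\F_q[T]$ are
called \emph{rational}. Unless stated otherwise, $k,N,D$ are monic and
rational, $F,V,\ell$ are monic in $\F_Q[T]$, and $\pi$ is a monic prime
of $\F_Q[T]$. The norms are $|N|=q^{\deg N}$ and $|F|_2=Q^{\deg F}$.
A prime $P$ of even degree splits as $\pi\pi^\sigma$ with $|\pi|_2=p$,
and a prime of odd degree is inert with $|P|_2=p^2$. We write $F_P$ for
the part of $F$ composed of primes above $P$. Implied constants may
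depend on $q$ and $\eps$.

Let $\chi_F=(\frac{\cdot}{F})_4$ be the quartic residue symbol of
$\F_Q[T]$, made complex-valued by a fixed identification of the fourth
roots of unity. With $\kappa=(-1)^{(q+1)/4}$ we have
\begin{equation}\label{eq:symbols}
\begin{gathered}
 \chi_{F_1}(F_2)=\chi_{F_2}(F_1),\qquad
 \chi_{F^\sigma}(a^\sigma)=\overline{\chi_F(a)},\qquad
 \chi_F(\theta)=\kappa^{\deg F},\\
 \chi_F(c)=1\quad(c\in\F_q^\times),\qquad
 \chi_D(a)=1\quad(a\in\F_q[T],\ (a,D)=1).
\end{gathered}
\end{equation}
The first identity is reciprocity \cite[Chapter~3]{Rosen}, since
$Q\equiv1\pmod8$. The second holds because $\sigma$ inverts the fourth
roots of unity, and the next two follow from the definition. The last
follows from the second at a split prime, and from $p-1\mid(p^2-1)/4$ at
an inert prime.

If $\chi$ is quartic and $\chi,\chi^2$ are primitive, the conductor is
squarefree and each local component has order four. Such components
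exist only at split primes $P=\pi\pi^\sigma$, where they are $\chi_\pi$
and $\chi_{\pi^\sigma}$. Our characters therefore correspond bijectively,
by restricting $\chi_F$ to $\F_q[T]$, to the elements $F\ne1$ of
\[
 \cF=\{F:\ F\text{ squarefree},\ (F,F^\sigma)=1\}.
\]
They are even, of conductor $FF^\sigma$, and the Riemann--Hurwitz formula
gives $g=3\deg F-3$.

From now on we use the power series
$\mathcal L_q(v,\chi)=\sum_N\chi(N)v^{\deg N}$, so that
$L_q(1/2,\chi)=\mathcal L_q(q^{-1/2},\chi)$. Its analogue over $\F_Q[T]$
is $\mathcal L_Q$.

\begin{lemma}\label{lem:RH}
Let $\chi$ be any Dirichlet character of $\F_q[T]$ modulo $M$, and let
$0<\eps<1$ and $\eta>0$. For $|v|\le q^{-1/2-\eps}$, the functions
$(1-qv)\mathcal L_q(v,\chi)$ and $1/\mathcal L_q(v,\chi)$ are holomorphic
and $O_\eta(|M|^\eta)$. The same holds with $Q$ in place of $q$.
\end{lemma}
\begin{proof}
Let $L=\mathcal L_q(v,\chi)$, multiplied by $1-qv$ if $\chi$ is
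principal. By Weil's theorem \cite[Chapter~4 and Appendix]{Rosen}, $L$ is
a product of at most $\deg M$ factors $1-zv$ with $|z|\le q^{1/2}$.
Together with the Euler product, this bounds the coefficient of $v^n$ in
$\log L$ by
\[
 \min(2q^n,\,q^{n/2}\deg M)\le2q^{(1+\eps)n/2}(\deg M)^{1-\eps}.
\]
Hence $\log L\ll(\deg M)^{1-\eps}$.
\end{proof}

\subsection{Gauss sums}
Let $\psi_q$ be the standard additive character of $\F_q$. For a Laurent
series $f$ in $T^{-1}$ over $\F_q$, let $e_q(f)$ be the value of $\psi_q$
at the coefficient of $T^{-1}$. Over $\F_Q$ put $e_Q(f)=e_q(f+f^\sigma)$.
For any $V\in\F_Q[T]$ we use the normalization
\[
 G(V,F)=\frac{\kappa^{\deg F}}{|F|_2}\sum_{a\bmod F}\chi_F(a)e_Q(aV/F).
\]
The following identities are standard; see \cite[Section~3]{DFL25}. For
$(c,F)=(F_1,F_2)=1$,
\begin{equation}\label{eq:Gmult}
 G(cV,F)=\overline{\chi_F(c)}G(V,F),\qquad
 G(V,F_1F_2)=\chi_{F_1}(F_2)^2G(V,F_1)G(V,F_2).
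\end{equation}
If $V$ has valuation $n$ at $\pi$ and $i\ge1$, then
\begin{equation}\label{eq:Glocal}
 G(V,\pi^i)=
 \begin{cases}
 (1-|\pi|_2^{-1})\one_{4\mid i},&i\le n,\\
 \kappa^{i\deg\pi}|\pi|_2^{-1}\sum_{c\bmod\pi}\chi_\pi(c)^ie_Q(cV/\pi^i),&i=n+1,\\
 0,&i\ge n+2.
 \end{cases}
\end{equation}
Thus $|G(V,\pi^i)|$ is at most $1$, and at most $|\pi|_2^{-1/2}$ for
$i=1,2$. Moreover,
\begin{equation}\label{eq:support}
 \text{if $G(V,F)\ne0$ and $\pi\mid F$, then}\qquad
 \pi\mid V\iff\pi^2\mid F.
\end{equation}

\subsection{Poisson summation}
For any $N\in\F_q[T]$ put
\begin{equation}\label{eq:Tdef}
 \cT(N,F)=\kappa^{\deg F}
 \sum_{\substack{a\bmod F\\ aF^\sigma+a^\sigma F\equiv N\ (FF^\sigma)}}\chi_F(a).
\end{equation}
For every $k\in\F_q[T]$ the definition of $e_Q$ gives
\begin{equation}\label{eq:fourier}
 G(k,F)=\frac1{|F|_2}\sum_{N\in\F_q[T]/(FF^\sigma)}
 \cT(N,F)\,e_q\!\left(\frac{kN}{FF^\sigma}\right).
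\end{equation}
Also $\cT(cN,F)=\chi_F(c)\cT(N,F)$ for rational $c$ prime to $F$.

\begin{lemma}\label{lem:T}
The sums $\cT$ have the following properties.
\begin{enumerate}
\item $\cT(N,F)=\prod_P\cT(N,F_P)$.
\item $|\cT(N,F)|\le|F|_2^{1/2}$, and $\cT(N,F)=0$ unless $(F,F^\sigma)\mid N$.
\item If $(F,F^\sigma)=1$, then $\cT(N,F)=\chi_F(N)$.
\item $\cT(0,F)=\#(\F_q[T]/F)^\times$ if $F$ is rational, and $\cT(0,F)=0$ otherwise.
\item If $P\,\|\,N$, then $\cT(N,P)=-1$, and $\cT(N,F_P)=0$ for $F_P\ne1,P$.
\end{enumerate}
For squarefree rational $D$ we have
\begin{equation}\label{eq:GD}
 G(k,D)=|D|^{-1}\one_{(k,D)=1}.
\end{equation}
\end{lemma}
\begin{proof}
(1) Let $F=F_1F_2$ with $M_1=F_1F_1^\sigma$ prime to $M_2=F_2F_2^\sigma$.
For $a=a_1F_2+a_2F_1$,
\[
 aF^\sigma+a^\sigma F
 =M_2(a_1F_1^\sigma+a_1^\sigma F_1)+M_1(a_2F_2^\sigma+a_2^\sigma F_2).
\]
Taking $M_2a_1$ and $M_1a_2$ as new variables, we find
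\[
 \chi_{F_1}(F_2^\sigma)\chi_{F_2}(F_1^\sigma)\,\cT(N,F)=\cT(N,F_1)\cT(N,F_2).
\]
The product of the two symbols is $1$ by \eqref{eq:symbols}.

(2) The map $a\mapsto aF^\sigma+a^\sigma F$ is $\F_q[T]$-linear between
two modules of order $|F|_2$. Write $(F,F^\sigma)=bF^\sigma+cF$. This
polynomial is rational, divides every value of the map, and is the value
at $a=(b+c^\sigma)/2$. So it generates the image, and each nonempty fibre
has $|(F,F^\sigma)|\le|F|_2^{1/2}$ elements.

(3) The only $a$ in the sum satisfies $aF^\sigma\equiv N\pmod F$, so we
must show that $\chi_F(F^\sigma)=\kappa^{\deg F}$. For $F\ne1$ write
$F=U+c\theta D$, with $c\in\F_q^\times$ and $U,D$ rational and coprime.
Then $F^\sigma\equiv-2c\theta D\pmod F$, and
$\chi_F(D)=\chi_D(F)=\chi_D(U)=1$.

(4) If a unit $a$ occurs in the sum, then $F\mid F^\sigma$, so $F$ is
rational. In that case the sum is over $a=\theta b$ with $b$ rational,
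and each unit $b$ contributes $1$ to $\cT(0,F)$.

(5) The value $\cT(Pb,P)$ is $p-1$ for $b\equiv0\pmod P$ and is the same
for all other rational $b\bmod P$. These $p$ values add up to
$\pm\sum_a\chi_P(a)=0$, which gives $\cT(N,P)=-1$. If $P^2\mid F_P$, we
use (2). In the remaining cases $P$ splits. If $F_P=\pi^i$, we use (3).
If $F_P=\pi^i\pi^\sigma$ with $i\ge2$, then $G(k,F_P)=0$ for all
$k\in\F_q[T]$ by \eqref{eq:support}, and we invert \eqref{eq:fourier}.

The values of $\cT(\cdot,P)$ and \eqref{eq:fourier} give \eqref{eq:GD}
for $D=P$. The general case follows from \eqref{eq:Gmult} and
\eqref{eq:symbols}.
\end{proof}

Throughout the paper the pairs $(u,v)$ and $(x,y)$ are related by
\begin{equation}\label{eq:variables}
 x=q^2uv^2,\quad y=\frac1{qv};\qquad u=xy^2,\quad v=\frac1{qy}.
\end{equation}

\begin{lemma}\label{lem:poisson}
For every $F$,
\[
 u^{\deg F}(1-qv)\sum_N\cT(N,F)v^{\deg N}
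 =x^{\deg F}(1-qy)\sum_kG(k,F)y^{\deg k}.
\]
The left side is a polynomial in $u,v$ and the right side is a polynomial
in $x,y$.
\end{lemma}
\begin{proof}
Put $d=2\deg F$. Let $S_n$ and $\widehat S_n$ be the sums of
$\cT(\cdot,F)$ and $G(\cdot,F)$ over all rational polynomials of degree
less than $n$, with $0$ always included. Orthogonality and
\eqref{eq:fourier} give $S_n=q^n\widehat S_{d-n}$ for every
$n\in\mathbb Z$. Both functions are invariant under $\F_q^\times$. So
the coefficient of $v^n$ in $(1-qv)\sum_N\cT(N,F)v^{\deg N}$ is
\[
 \frac{S_{n+1}-(q+1)S_n+qS_{n-1}}{q-1}
 =q^n\,\frac{\widehat S_{d-n+1}-(q+1)\widehat S_{d-n}+q\widehat S_{d-n-1}}{q-1}.
\]
This is $q^n$ times the coefficient of $y^{d-n}$ in
$(1-qy)\sum_kG(k,F)y^{\deg k}$.
\end{proof}

\section{The generating series of quartic Gauss sums}\label{sec:gauss}
\subsection{The functional equation and the residues}
Put
\[
 \Psi(V,x)=\sum_FG(V,F)x^{\deg F},
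\]
and let $\Psi_i(V,x)$ be the part of the sum with $\deg F\equiv i\pmod4$.

\begin{theorem}[Hoffstein, Patterson]\label{thm:HP}
Let $V\in\F_Q[T]$ be monic of degree $a$.
\begin{enumerate}
\item Each $(1-q^2x^4)\Psi_i(V,x)$ is a polynomial. If $0\le\nu\le3$ and
$\nu\equiv a+1-2i\pmod4$, then
\begin{align*}
 (1-q^2x^4)\Psi_i(V,x)
 =x^a\bigl[&(q^2-1)x^{5-\nu}\Psi_i(V,1/x)\\
 &+\tau_\nu x(1-x^4)\Psi_{a+1-i}(V,1/x)\bigr],
\end{align*}
where $\tau_0=-1$ and $\tau_1=\tau_2=\tau_3=q$.
\item For $\zeta^4=1$, let $\rho_\zeta(V)$ be the value of
$(1-q^2x^4)\Psi(V,x)$ at $x=\zeta q^{-1/2}$. Then
$\rho_\zeta(V\ell^4)=\rho_\zeta(V)$ for every $\ell$.
\end{enumerate}
\end{theorem}

Part (1) is proved in \cite[Proposition~2.1]{Hoffstein} and
\cite{Pat07}. We have taken the form in \cite[(4.1)--(4.2)]{DFL25}, with
order four, field $\F_Q$ and variable $\kappa x/Q$. In that form
$\tau_\nu$ is $\kappa^\nu$ times the Gauss sum of $\chi_T^{-\nu}$ on
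$\F_Q^\times$. For $\nu\ne0$ this character is nontrivial but trivial on
$\F_q^\times$, and summing over the $\F_q$-lines shows that its Gauss sum
is $q\chi_T(\theta)^{-\nu}=q\kappa^\nu$. Part (2) is the periodicity
theorem \cite{KP,Pat07}; see also \cite[Sections~1 and~2]{Pat14}. We need
it only for the formula for $B_\zeta$.

Replacing $i$ by $a+1-i$ negates $\nu$ modulo four and so preserves
$\tau_\nu$. We sum (1) over $i$ and expand the dependence on $\nu$ in
characters of $\mathbb Z/4\mathbb Z$. This gives
\begin{equation}\label{eq:PsiFE}
 (1-q^2x^4)\Psi(V,x)=\sum_{\zeta^4=1}\Gamma_\zeta(x)\,(x/\zeta)^{\deg V}\,\Psi(V,\zeta^2/x),
\end{equation}
where
\begin{equation}\label{eq:Gamma}
 \Gamma_\zeta(x)=\frac14\sum_{\nu=0}^3\zeta^{\nu-1}
 \bigl((q^2-1)x^{5-\nu}+\tau_\nu x(1-x^4)\bigr).
\end{equation}
The polynomial \eqref{eq:PsiFE} has degree at most $\deg V+5$, so
$\rho_\zeta(V)$ is an explicit finite combination of Gauss sums.

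\subsection{Fourth powers in the numerator}
For a single prime, the next identity is the analogue of the last
relation in \cite[(2.11)]{HongQ}.

\begin{lemma}\label{lem:fourth}
Put $h_\pi(F,x)=t+(1-t/|\pi|_2)\one_{\pi\nmid F}$, where
$t=x^{4\deg\pi}$. For squarefree $\ell$,
\[
 \Psi(V\ell^4,x)=\sum_FG(V,F)x^{\deg F}\prod_{\pi\mid\ell}h_\pi(F,x).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Gmult} and \eqref{eq:Glocal}, $G(V\pi^4,F)$ equals $G(V,F)$
if $\pi\nmid F$, and vanishes if $F$ has valuation $1$, $2$ or $3$ at
$\pi$. For the remaining moduli,
\[
 G(V\pi^4,\pi^4F)=\bigl(1-|\pi|_2^{-1}\one_{\pi\nmid F}\bigr)G(V,F).
\]
This proves the case $\ell=\pi$, even with an extra weight on $F$ that is
invariant under $F\mapsto\pi^4F$. Induction on the number of primes of
$\ell$ completes the proof.
\end{proof}

\section{The double Dirichlet series and the sieve}\label{sec:sieve}
\subsection{The generating function}
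The sum in Theorem~\ref{main} is the coefficient of $u^{g/3+1}$ in
$Z(u,q^{-1/2})$, where
\[
 Z(u,v)=\sum_{F\in\cF}\mathcal L_q(v,\chi_F)u^{\deg F}.
\]
Lemmas~\ref{lem:T}(3) and~\ref{lem:poisson} give, in each degree of $F$,
\begin{equation}\label{eq:dual}
 (1-qv)Z(u,v)=(1-qy)\sum_{F\in\cF}\sum_kG(k,F)x^{\deg F}y^{\deg k}.
\end{equation}

\subsection{The sieve}
A \emph{weight} is a family $\omega=(\omega_\pi)$ of complex functions of
$F$ such that $\omega_\pi(F)$ depends only on whether $\pi$ divides $F$.
We call it \emph{regular} if
\begin{equation}\label{eq:regular}
 |\omega_\pi(F)-\one_{\pi\mid F}|\le3|\pi|_2^{-9/5}
 \qquad\text{for all $\pi$ and $F$.}
\end{equation}
With a new variable $\xi$, put
\[
 w_P(k,F)=
 \begin{cases}
 1-\prod_{\pi\mid P}\xi^{\deg\pi}\omega_\pi(F),&P\nmid k,\\[2pt]
 \prod_{\pi\mid P}\bigl(1-\xi^{\deg\pi}\omega_\pi(F)\bigr),&P\mid k,
 \end{cases}
\]
and define the formal power series
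\begin{equation}\label{eq:W}
 W_\omega(x,y,\xi)=\sum_{k,F}G(k,F)x^{\deg F}y^{\deg k}\prod_Pw_P(k,F).
\end{equation}

Write $\one$ for the weight $\omega_\pi(F)=\one_{\pi\mid F}$. For this
weight and $\xi=1$, the product over $P$ is the indicator of
$(F,F^\sigma)=(F,k)=1$. When $G(k,F)\ne0$, this condition is equivalent
to $F\in\cF$ by \eqref{eq:support}. So \eqref{eq:dual} reads
\begin{equation}\label{eq:ZW}
 (1-qv)Z(u,v)=(1-qy)W_{\one}(x,y,1).
\end{equation}

\subsection{The functional equation}
To express $\one_{\pi\mid F}$ through $h_\pi$ one must divide by
$|\pi|_2-t$, which vanishes on the circle $|x|=q^{1/2}$. We shall
interpolate across that circle, so we evaluate the denominator at a
separate point $x_0$ with $|x_0|\le q^{-2/5}$. With $t=x^{4\deg\pi}$ and
$t_0=x_0^{4\deg\pi}$, define two weights $\omega,\omega^*$ by
\begin{equation}\label{eq:weights}
 \bigl(\omega_\pi(F),\ t\,\omega_\pi^*(F)\bigr)=
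 \begin{cases}
 \left(1,\ \dfrac{|\pi|_2t-t_0}{|\pi|_2-t_0}\right),&\pi\mid F,\\[10pt]
 \left(\dfrac{t-t_0}{|\pi|_2-t_0},\ \dfrac{1-t_0}{|\pi|_2-t_0}\right),&\pi\nmid F.
 \end{cases}
\end{equation}
Then $\omega$ is polynomial in $x$, and $\omega=\one$ when $x=x_0$. Since
$|t_0|\le|\pi|_2^{-4/5}$ and $|\pi|_2\ge9$, the weight $\omega$ is regular
for $|x|\le q^{-1}$, and $\omega^*$ is regular for $|x|\ge q$.

\begin{lemma}\label{lem:FE}
For the weights \eqref{eq:weights}, the coefficient of each $y^n\xi^j$ in
$(1-q^2x^4)W_\omega(x,y,\xi)$ is a polynomial in $x$. For $|x|>q$ we
have, as power series in $y$ and $\xi$,
\begin{equation}\label{eq:WFE}
 (1-q^2x^4)W_\omega(x,y,\xi)
 =\sum_{\zeta^4=1}\Gamma_\zeta(x)\,
 W_{\omega^*}\bigl(\zeta^2/x,\ xy/\zeta,\ x^4\xi\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The coefficient of $y^n\xi^j$ in $W_\omega$ is a finite sum, with signs
independent of $\omega$, of series
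\begin{equation}\label{eq:piece}
 \sum_FG(k,F)x^{\deg F}\prod_{\pi\mid\ell}\omega_\pi(F),
\end{equation}
where $\deg k=n$ and $\ell$ is squarefree of degree $j$. Now
\begin{equation}\label{eq:omegah}
 \omega_\pi(F)=\frac{|\pi|_2\bigl(1+t-h_\pi(F,x)\bigr)-t_0}{|\pi|_2-t_0}.
\end{equation}
By Lemma~\ref{lem:fourth}, \eqref{eq:piece} is therefore a combination of
the series $\Psi(k\ell_1^4,x)$, $\ell_1\mid\ell$, with coefficients
polynomial in $x$. This proves the first assertion.

Apply \eqref{eq:PsiFE} to each of these series and use
Lemma~\ref{lem:fourth} again. As
$(x/\zeta)^{\deg(k\ell_1^4)}=(x/\zeta)^n\prod_{\pi\mid\ell_1}x^{4\deg\pi}$,
the effect is to replace $h_\pi(F,x)$ in \eqref{eq:omegah} by
\[
 t\,h_\pi(F,\zeta^2/x)=1+(t-|\pi|_2^{-1})\one_{\pi\nmid F}.
\]
This turns $\omega_\pi(F)$ into $t\,\omega_\pi^*(F)$.
\end{proof}

\section{Bounds for the sieved series and analytic continuation}\label{sec:cont}
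\subsection{Two bounds}
We say that a power series depending on $\omega$ converges in an open
polydisc \emph{uniformly in $\omega$} if, on each smaller polydisc, the
sum of the absolute values of its terms has a bound valid for all regular
weights. In this section $0<\eps\le1/20$.

\begin{lemma}\label{lem:first}
The series $(1-qy)W_\omega(x,y,\xi)$ converges, uniformly in $\omega$, for
\[
 |x|<q^{-1},\qquad|y|<q^{-1/2},\qquad|\xi|<q^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $|x|\le q^{-1-\eps}$, $|y|\le q^{-1/2-\eps}$ and $|\xi|\le q^{3/2}$.
By \eqref{eq:regular},
\begin{equation}\label{eq:size1}
 |\xi|^{\deg\pi}\le|\pi|_2^{3/4},\qquad
 \xi^{\deg\pi}\omega_\pi(F)=\xi^{\deg\pi}\one_{\pi\mid F}+O(|\pi|_2^{-21/20}).
\end{equation}
Write $F=DF_0$, where $D$ is the product of the primes $P$ with $F_P=P$.
Put $M=F_0F_0^\sigma$, and regard $\chi=\chi_{F_0}$ as a character of
$\F_q[T]$ modulo $M$. Write $k=k_0k_1$ with $k_0\mid M^\infty$ and
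$(k_1,M)=1$. By \eqref{eq:Gmult} and \eqref{eq:GD},
\[
 G(k,F)=G(k_0,F_0)\,\overline\chi(k_1)\,\chi(D)^2|D|^{-1}\one_{(k_1,D)=1}.
\]
Summing over $k_1$ and $D$ gives the formal identity
\begin{equation}\label{eq:firstsum}
 W_\omega=\sum_{F_0}\sum_{k_0\mid M^\infty}
 G(k_0,F_0)x^{\deg F_0}y^{\deg k_0}
 \prod_{P\mid M}w_P(k_0,F_0)\prod_{P\nmid M}\cE_P.
\end{equation}
Here, with $d=\deg P$,
\begin{align*}
 \cE_P&=w_P(1,1)+w_P(P,1)\frac{\overline\chi(P)y^d}{1-\overline\chi(P)y^d}
 +w_P(1,P)\chi(P)^2(x/q)^d\\
 &=\frac{1-\chi(P)^2(\xi x/q)^d}{1-\overline\chi(P)y^d}\bigl(1+O(p^{-1-\eps})\bigr).
\end{align*}
Indeed, \eqref{eq:size1} shows that $w_P(1,1)$ and $w_P(P,1)$ are
$1+O(p^{-21/20})$ and that $w_P(1,P)=-\xi^d+O(1)$, while
$|\xi x/q|\le q^{-1/2-\eps}$. Hence $\prod_{P\nmid M}\cE_P$ is
$\mathcal L_q(y,\overline\chi)/\mathcal L_q(\xi x/q,\chi^2)$ times a
bounded holomorphic function. After multiplication by $1-qy$ it is
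holomorphic and $O(|F_0|_2^{\eps/4})$, by Lemma~\ref{lem:RH}.

It remains to bound
\[
 \sum_{F_0}\sum_{k_0\mid M^\infty}
 \frac{|G(k_0,F_0)|}{|F_0|_2^{1/2+\eps/4}|k_0|^{1/2}}
 \prod_{P\mid M}|w_P(k_0,F_0)|.
\]
This is an Euler product. Its factor at $P$ is $1$ plus terms of two
kinds, in which $(F_0)_P\ne1,P$.

If $P\nmid k_0$, then \eqref{eq:support} forces $(F_0)_P=\pi$ with $P$
split. Here $w_P\ll1$ by \eqref{eq:size1}, so the contribution is
$O(p^{-1-\eps/4})$.

If $P\mid k_0$, the sum over $(F_0)_P$ factors over $\pi\mid P$. The
exponent $0$ at $\pi$ contributes $O(1)$, the exponent $1$ contributes
nothing, and the other exponents contribute
\[
 \ll|\pi|_2^{3/4}\sum_{i\ge2}|G(k_0,\pi^i)|\,|\pi|_2^{-i/2}\ll|\pi|_2^{-3/4}.
\]
Some exponent is positive, and the sum over the power of $P$ in $k_0$
gives a further factor $O(p^{-1/2})$. The total is $O(p^{-5/4})$.

Thus \eqref{eq:firstsum}, multiplied by $1-qy$, converges normally to a
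bounded holomorphic function. Cauchy's inequalities finish the proof.
\end{proof}

For the second bound we first remove the dependence of $w_P$ on $k$. Put
$w_P(F)=w_P(1,F)$ if $F_P$ is squarefree and $w_P(F)=w_P(P,F)$ otherwise.
Put also $b_P=w_P(P,1)-w_P(1,1)$. Whenever $G(k,F)\ne0$,
\eqref{eq:support} gives
\[
 w_P(k,F)=w_P(F)+b_P\one_{P\mid k}\one_{F_P=1}.
\]
Expand the product over $P$, write $b_D=\prod_{P\mid D}b_P$, and replace
$k$ by $Dk$. By \eqref{eq:Gmult},
\begin{equation}\label{eq:expand}
 W_\omega=\sum_{D\text{ squarefree}}b_Dy^{\deg D}
 \sum_F\overline{\chi_F(D)}\,x^{\deg F}\prod_{P\nmid D}w_P(F)
 \sum_kG(k,F)y^{\deg k}.
\end{equation}
Only finitely many $D$ and $F$ contribute to the coefficient of
$x^m\xi^j$. By Lemma~\ref{lem:poisson}, this coefficient in
$(1-qy)W_\omega$ is a polynomial in $y$.

\begin{lemma}\label{lem:second}
The series $(1-qy)(1-q^2xy^2)W_\omega(x,y,\xi)$ converges, uniformly in
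$\omega$, for
\[
 |x|<q^{-1},\qquad|y|<1,\qquad|\xi|<q.
\]
\end{lemma}
\begin{proof}
Fix $y$ with $|y|=q^\eps$, and let $|x|\le q^{-1-3\eps}$ and
$|\xi|\le q$. Then $|u|\le|v|=q^{-1-\eps}$, and
\begin{equation}\label{eq:size2}
 |\xi|^{\deg\pi}\le|\pi|_2^{1/2},\qquad
 \xi^{\deg\pi}\omega_\pi(F)=\xi^{\deg\pi}\one_{\pi\mid F}+O(|\pi|_2^{-13/10}).
\end{equation}
In particular $b_P\ll p^{-13/10}$ and $w_P(F)\ll p$. Apply
Lemmas~\ref{lem:poisson} and~\ref{lem:T}(1) to \eqref{eq:expand}. As
power series in $x$ and $\xi$,
\begin{equation}\label{eq:secondsum}
 (1-qy)W_\omega=(1-qv)\sum_{D\text{ squarefree}}\sum_Nb_Dy^{\deg D}v^{\deg N}\prod_{P\nmid D}\cE_P,
\end{equation}
where now
\[
 \cE_P=\sum_{F\mid P^\infty}\overline{\chi_F(D)}\,\cT(N,F)\,w_P(F)u^{\deg F}.
\]
Let $\psi=\chi_{ND^3}$, a character of $\F_Q[T]$ modulo $ND$.

Suppose that $P\nmid ND$. By Lemma~\ref{lem:T}(2),(3), the terms with
$P\mid F$ vanish and the others equal $\psi(F)w_P(F)u^{\deg F}$. By
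\eqref{eq:size2} we have $w_P(1)=1+O(p^{-2})$ and, for split $P$,
\[
 w_P(\pi)=1+O(p^{-4/5}),\qquad w_P(\pi^i)=-\xi^{\deg\pi}+O(1)\quad(i\ge2).
\]
It follows that
\[
 \cE_P=\bigl(1+O(p^{-1-\eps})\bigr)
 \prod_{\pi\mid P}\frac{1-\psi(\pi)^2(\xi u^2)^{\deg\pi}}{1-\psi(\pi)u^{\deg\pi}}.
\]
This also holds for inert $P$, where both $\cE_P$ and the quotient are
$1+O(p^{-1-\eps})$. So $\prod_{P\nmid ND}\cE_P$ is
$\mathcal L_Q(u,\psi)/\mathcal L_Q(\xi u^2,\psi^2)$ times a bounded
holomorphic function. After multiplication by $1-Qu=1-q^2xy^2$ it is
holomorphic and $O(|ND|^{\eps/2})$, by Lemma~\ref{lem:RH}.

At the other primes $P\nmid D$, Lemma~\ref{lem:T}(5) gives $\cE_P\ll1$ if
$P\,\|\,N$, and Lemma~\ref{lem:T}(2) gives $\cE_P\ll p$ if $P^2\mid N$.
Thus \eqref{eq:secondsum}, multiplied by $1-q^2xy^2$, converges normally
and is
\[
 \ll\prod_P\bigl(1+O(p^{-13/10+2\eps})\bigr)
 \bigl(1+O(p^{-1-\eps/2})+O(p\cdot p^{-2-\eps})\bigr)\ll1.
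\]
Apply Cauchy's inequalities in $x$ and $\xi$, and then in $y$. The
coefficient of $x^my^n\xi^j$ is $O(q^{(1+3\eps)m-j})$, as required.
\end{proof}

\subsection{Coefficient interpolation}
Put
\[
 \Delta(x,y)=(1-qy)(1-q^2xy^2)(1-q^2x^4)(1-q^4x^4y^4).
\]
For the weight $\omega$ of \eqref{eq:weights}, write
\begin{equation}\label{eq:coeffs}
 \Delta(x,y)W_\omega(x,y,\xi)=\sum_{m,n,j\ge0}a_{mnj}(x_0)\,x^my^n\xi^j.
\end{equation}
Each $a_{mnj}$ is holomorphic for $|x_0|\le q^{-2/5}$.

\begin{proposition}\label{prop:cont}
For $0<\delta<1/20$, uniformly in $|x_0|\le q^{-2/5}$,
\begin{equation}\label{eq:interp}
 a_{mnj}(x_0)\ll q^{(2/5+2\delta)m+(1/2-\delta)n-4\delta j+\eps(m+n+j)}.
\end{equation}
Consequently the function
\[
 \Phi=(1-qv)(1-q^2u)(1-q^{10}u^4v^8)(1-q^8u^4v^4)Z(u,v)
\]
is holomorphic in a neighbourhood of
$\{|u|<q^{-7/5},\ |v|\le q^{-1/2}\}$, and
\begin{equation}\label{eq:Phi}
 \Phi=\sum_{m,n,j}a_{mnj}(x)\,x^my^n
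 \qquad\text{for }|x|<q^{-2/5-2\delta},\ |y|<q^{-1/2+\delta}.
\end{equation}
\end{proposition}
\begin{proof}
For $|x|<q^{-1}$ the weight $\omega$ is regular and polynomial in $x$. So
\eqref{eq:coeffs} is holomorphic in the polydiscs of
Lemmas~\ref{lem:first} and~\ref{lem:second}, and locally bounded there
uniformly in $x_0$. Cauchy's inequalities give
\begin{align}
 a_{mnj}(x_0)&\ll q^{m+n/2-3j/2+\eps(m+n+j)},\label{eq:b1}\\
 a_{mnj}(x_0)&\ll q^{m-j+\eps(m+n+j)}.\label{eq:b2}
\end{align}

Next let $|x|=q^{1+\eps}$, so that $\omega^*$ is regular. Each factor
$1-qxy/\zeta$ divides $1-q^4x^4y^4$. Hence Lemma~\ref{lem:first}, applied
to the right side of \eqref{eq:WFE}, shows that $\Delta W_\omega$ is a
bounded holomorphic function of $(y,\xi)$ for
$|y|\le q^{-3/2-2\eps}$ and $|\xi|\le q^{-5/2-5\eps}$. Its Taylor
coefficients are polynomials in $x$, by Lemma~\ref{lem:FE}. Cauchy's
inequalities in $y$ and $\xi$, and then in $x$, give
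\begin{equation}\label{eq:b3}
 a_{mnj}(x_0)\ll q^{-(1+\eps)m+(3/2+2\eps)n+(5/2+5\eps)j}.
\end{equation}
The geometric mean of \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3}, with
exponents $\frac1{10}+\delta$, $\frac35$ and $\frac3{10}-\delta$, is
\eqref{eq:interp} after renaming $\eps$.

By \eqref{eq:interp}, the series in \eqref{eq:Phi} converges normally in
the stated bidisc. Near the origin it equals
$\Delta(x,y)W_{\one}(x,y,1)$, because $\omega=\one$ when $x_0=x$. The
Taylor series of $\Delta(x,y)W_{\one}(x,y,1)$ therefore converges
absolutely in that bidisc. By \eqref{eq:ZW}, the substitution
$x^my^n=q^{2m-n}u^mv^{2m-n}$ turns it term by term into the Taylor series
of $\Phi$ in $u,v$. As $\delta$ may be arbitrarily small, the latter
converges absolutely near every point with $|u|<q^{-7/5}$ and
$|v|=q^{-1/2}$, and hence also for smaller $|v|$.
\end{proof}

In particular,
\begin{equation}\label{eq:central}
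 (1-q^2u)(1-q^6u^4)^2Z(u,q^{-1/2})\quad\text{is holomorphic for }|u|<q^{-7/5}.
\end{equation}
This gives the shape of the asymptotic formula and its error term. Only
the constants remain to be found.

\section{The residues}\label{sec:res}
Put
\[
 \gamma(N)=\prod_{\substack{P\mid N\\ P\text{ split}}}\frac p{p+2},\qquad
 C_0=\prod_{P\text{ inert}}\frac{p^2}{p^2+1}\prod_{P\text{ split}}\frac{p(p+2)}{(p+1)^2}.
\]
Since $1-q^{-2}=\prod_\pi(1-|\pi|_2^{-2})$, we have $(1-q^{-2})C_0=c_q$.

\subsection{The main residue}
For small $v$, the function $(1-q^2u)Z(u,v)$ is holomorphic in
$|u|<q^{-7/5}$. We evaluate it at $u=q^{-2}$ one power of $v$ at a time.
A given $N$ contributes $v^{\deg N}$ times
\[
 (1-q^2u)\prod_{P=\pi\pi^\sigma\text{ split}}
 \bigl(1+(\chi_N(\pi)+\chi_N(\pi^\sigma))u^{\deg\pi}\bigr).
\]
The product is $\mathcal L_Q(u,\chi_N)$ times an Euler product that
converges absolutely for $|u|<q^{-1}$. At $u=q^{-2}$ the expression is
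therefore $c_q\gamma(N)$ if $N$ is a fourth power, and $0$ otherwise. The
sum over $N$ is $c_q\sum_N\gamma(N)v^{4\deg N}$, which converges for
$|v|<q^{-1/4}$. Continuing in $v$, we obtain
\begin{equation}\label{eq:mainres}
 \lim_{u\to q^{-2}}(1-q^2u)Z(u,q^{-1/2})=c_q\sum_N\frac{\gamma(N)}{|N|^2}=q^{-2}C_q.
\end{equation}

\subsection{The coefficients of the double poles}
Fix $\zeta$ with $\zeta^4=1$, and put $u_\zeta=\zeta q^{-3/2}$ and
$v_0=q^{-1/2}$. The function
\[
 K(u,v)=\frac{\Phi}{(1-qv)(1-q^2u)}
\]
is holomorphic near $(u_\zeta,v_0)$. Two polar curves of $Z$ pass through
this point, namely $qxy=\zeta$ and $x=\zeta q^{-1/2}$. The restrictions
of $K$ to them are
\[
 K_{1,\zeta}(v)=K(\zeta q^{-2}v^{-1},v),\qquad
 K_{2,\zeta}(v)=K(\zeta q^{-5/2}v^{-2},v).
\]
The chain rule gives $u\,\partial_uK=v(K_{1,\zeta}'-K_{2,\zeta}')$ at
$(u_\zeta,v_0)$. With $z=1-u/u_\zeta$ we have
$(1-q^6u^4)^{-2}=(1+3z+O(z^2))/(16z^2)$. Hence
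\begin{equation}\label{eq:principal}
 Z(u,v_0)=\frac{A_\zeta}{(1-u/u_\zeta)^2}+\frac{B_\zeta}{1-u/u_\zeta}+O(1)
 \qquad(u\to u_\zeta),
\end{equation}
where
\begin{equation}\label{eq:B}
 A_\zeta=\frac{K_{1,\zeta}(v_0)}{16},\qquad
 B_\zeta=3A_\zeta-\frac{K_{1,\zeta}'(v_0)-K_{2,\zeta}'(v_0)}{16\sqrt q}.
\end{equation}

\subsection{The residue on \texorpdfstring{$qxy=\zeta$}{qxy = zeta}}
Given $P$, let $e\in\{1,2\}$ be the number of primes $\pi$ above it. Put
\[
 Y=\Bigl(\frac\zeta{qv}\Bigr)^{\deg P},\qquad t=v^{4\deg\pi},\qquad
 \mu_0=\frac{1-t}{|\pi|_2-t},\qquad\mu_1=\frac{(|\pi|_2-1)t}{|\pi|_2-t},
\]
and
\[
 J_P=\frac{1-Y}{p-Y}\left[(1-\mu_0)^e+(p-1)
 \left(1-\mu_0^e+(1-\mu_1^e)Y+\frac{(1-\mu_1)^eY^2}{1-Y}\right)\right].
\]

\begin{lemma}\label{lem:K1}
For $v$ near $v_0$ we have $J_P=1+O(p^{-3/2})$ and
\begin{equation}\label{eq:K1}
 K_{1,\zeta}(v)=(1-v^4)\,
 \frac{q^2v-1+q(\zeta+\zeta^2+\zeta^3)(1-v)}{qv-1}\cdot
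 \frac{1-\zeta/(qv)}{1-\zeta/v}\prod_PJ_P.
\end{equation}
In particular $A_\zeta=c_q\lambda_\zeta E_\zeta/16$.
\end{lemma}
\begin{proof}
The value of $(1-qy)\sum_kG(k,F)y^{\deg k}$ at $y=q^{-1}$ is the mean of
the periodic function $G(\cdot,F)$. By \eqref{eq:fourier} this mean is
$\cT(0,F)/|F|_2$. For a regular weight and $|x'|<q^{-1}$, we deduce from
\eqref{eq:expand} and Lemma~\ref{lem:T}(4) that the value of
$(1-qy)W(x',y,\xi)$ at $y=q^{-1}$ is
\begin{equation}\label{eq:mean}
 \prod_P\left[\frac{w_P(P,1)}p+\Bigl(1-\frac1p\Bigr)
 \Bigl(w_P(1,1)+w_P(1,P)Y+\frac{w_P(P,P)Y^2}{1-Y}\Bigr)\right],
\end{equation}
where $Y=(x'/q)^{\deg P}$. At $\xi=0$ the factor at $P$ is
$(1-Y/p)/(1-Y)$. Let $J_P(\xi)$ be the factor at $P$ divided by this
value. Then \eqref{eq:mean} equals $\frac{1-x'/q}{1-x'}\prod_PJ_P(\xi)$.

Now fix $x_0$, put $y=\zeta/(qx)$, and consider
$f_j(x)=\sum_{m,n}a_{mnj}(x_0)x^my^n$. This series converges absolutely
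for $|x|$ near $q^{-1/2}$ by \eqref{eq:interp}, and for
$q<|x|<q^{1+\eps}$ by \eqref{eq:b3}. It therefore converges on the
annulus between these ranges. In the outer range we use \eqref{eq:WFE}.
The factor $1-q^4x^4y^4$ annihilates every term except the one indexed by
$\zeta$, so
\[
 \sum_jf_j(x)\xi^j=4\Gamma_\zeta(x)(1-qy)(1-q^2xy^2)\,\frac{1-x'/q}{1-x'}\prod_PJ_P(x^4\xi),
\]
with $x'=\zeta^2/x$ and the weight $\omega^*$. The coefficient of $\xi^j$
on the right is rational in $x$. Hence it equals $f_j(x)$ on the whole
annulus.

On our curve $x=\zeta v$ and $x'=\zeta/v$. Take $v$ near $v_0$ and
$x_0=x$. The two values of $t\,\omega^*_\pi$ become $\mu_0$ and $\mu_1$,
so $J_P(x^4)=J_P$. For $|v|=v_0$ we have
$\mu_0,\mu_1\ll|\pi|_2^{-1}$ and $|Y|=p^{-1/2}$, and the at most two
nonconstant coefficients of $J_P(x^4\xi)$ are $O(p^{-2})$. For nearby $v$
they are $O(p^{-3/2})$. We may thus set $\xi=1$, and \eqref{eq:Phi} gives
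\[
 K_{1,\zeta}(v)=4\Gamma_\zeta(\zeta v)\,\frac{1-1/v}{1-qv}\cdot
 \frac{1-\zeta/(qv)}{1-\zeta/v}\prod_PJ_P.
\]
This is \eqref{eq:K1}, since \eqref{eq:Gamma} gives
\[
 4\Gamma_\zeta(\zeta v)=\frac{v(1-v^4)}{1-v}
 \bigl(q^2v-1+q(\zeta+\zeta^2+\zeta^3)(1-v)\bigr).
\]

At $v=v_0$ we have $\mu_0=\mu_1=1/(|\pi|_2+1)$. So $J_P=p^2/(p^2+1)$ for
inert $P$. For split $P$ we have $Y^2=1/p$, and
\[
 J_P=1-\mu_0^2-2\mu_0(1-\mu_0)\frac{1-Y+(p-1)Y^2}{p-Y}
 =\frac{p(p+2)}{(p+1)^2}\left(1-\frac{2(2+Y)}{p(p+2)(1+Y+Y^2)}\right).
\]
Thus $\prod_PJ_P=C_0E_\zeta$. The other factors of \eqref{eq:K1} multiply
to $(1-q^{-2})\lambda_\zeta$.
\end{proof}

\subsection{The residue on \texorpdfstring{$x=\zeta q^{-1/2}$}{the Gauss pole}}
\begin{lemma}\label{lem:K2}
When multiplied out, the power series
\[
 S_\zeta(y)=(1-qy)(1-\zeta q^{3/2}y^2)(1-q^2y^4)
 \sum_k\gamma(k)\rho_\zeta(k)y^{\deg k}
\]
converges for $|y|<q^{-9/20}$. For $v$ near $v_0$,
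\begin{equation}\label{eq:K2}
 K_{2,\zeta}(v)=\frac{C_0\,S_\zeta(1/(qv))}{(1-qv)(1-\zeta q^{-1/2}v^{-2})}.
\end{equation}
\end{lemma}
\begin{proof}
Put $x=x_0=\zeta q^{-1/2}$. In the proof of Lemma~\ref{lem:FE} we wrote
\eqref{eq:piece} as a combination of the series $\Psi(k\ell_1^4,x)$.
After multiplication by $1-q^2x^4$, all of these take the value
$\rho_\zeta(k)$, by Theorem~\ref{thm:HP}(2). This amounts to replacing
$h_\pi$ by $1$ in \eqref{eq:omegah}, and so $\omega_\pi(F)$ by the
constant $1/(|\pi|_2+1)$.

With these constants, the expansion of $\prod_Pw_P(k,F)$ in powers of
$\xi$ converges absolutely at $\xi=1$, with sum $C_0\gamma(k)$. Summing
over $m$ and $j$ in \eqref{eq:Phi} therefore gives $\Phi=C_0S_\zeta(y)$.
The series converges for $|y|<q^{-1/2+\delta}$ whenever $\delta<1/20$.
\end{proof}

\begin{remark}
With $v=q^{-w}$, the functions $K_{1,\zeta}$ and $K_{2,\zeta}$ are the
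restrictions called $H_{N,\zeta}$ and $H_{G,\zeta}$ in
\cite[Section~7]{Hong}, and \eqref{eq:B} is the formula given there. In
that paper the series $\sum_k\gamma(k)\rho_\zeta(k)y^{\deg k}$ is
continued by splitting off a correction series and estimating it. Here
its continuation is already contained in Proposition~\ref{prop:cont}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
\subsection{The first moment}
Subtract from $Z(u,q^{-1/2})$ the five principal parts given by
\eqref{eq:mainres} and \eqref{eq:principal}. By \eqref{eq:central}, what
remains is holomorphic for $|u|<q^{-7/5}$. The coefficient of $u^m$ in
$Z(u,q^{-1/2})$ is therefore
\[
 C_qq^{2m-2}+q^{3m/2}\sum_{\zeta^4=1}\zeta^{-m}\bigl((m+1)A_\zeta+B_\zeta\bigr)
 +O\bigl(q^{(7/5+\eps)m}\bigr).
\]
Taking $m=g/3+1$ gives the asymptotic formula, and
Lemmas~\ref{lem:K1} and~\ref{lem:K2} give the stated expressions for
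$A_\zeta$ and $B_\zeta$.

\subsection{The signs of the coefficients}
The products defining $c_q$ and $C_q$ converge absolutely and have
positive factors, so both constants are positive.

The factor of \eqref{eq:E} at $P$ is $1-2f(Y)/(p(p+2))$, where
$f(Y)=(2+Y)/(1+Y+Y^2)$ and $Y=\zeta^{\deg P}p^{-1/2}\in[-\frac13,\frac13]$.
For $0<Y\le\frac13$ we have $0<f(Y)<f(-Y)<3$. If $\zeta=\pm1$, then $Y$ is
always positive. If $\zeta=\pm i$, then $Y$ is negative exactly when
$\deg P\equiv2\pmod4$, and such primes exist. Hence
\[
 0<E_i=E_{-i}<E_1=E_{-1}.
\]
Finally,
\[
 \sum_{\zeta^4=1}\lambda_\zeta E_\zeta\zeta^{-r}=
 \begin{cases}
 -4E_1\pm4E_i,&r\text{ even},\\
 -2(q^{1/2}+2+q^{-1/2})E_1\pm2(q^{1/2}-q^{-1/2})E_i,&r\text{ odd},
 \end{cases}
\]
with the upper signs for $r\equiv0,1\pmod4$. Each of these four numbers
is negative, so $\alpha_r<0$ for every $r$.\qed

\end{document}
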